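# Reactor Measurement of θ₁₃ at a Multi-Core Plant with Exact Cancellation of Flux and Efficiency Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The near-far measurement of $\sin^22\theta_{13}$ is studied for a plant with $N$ cores in a row, each with an unknown, time-dependent spectrum. It is proved that $\lceil N/2\rceil$ near sites are necessary and sufficient to reproduce the unoscillated far flux exactly. The sites can be put on a prescribed tunnel, and all of them enter with positive weights. With fewer sites, the best possible suppression over the whole row is found in closed form. It is further shown that rotating detector modules among the sites gives the far-to-near ratio as a spectral radius which is exactly independent of their efficiencies and proton numbers. The systematic limit set by flux and detector normalizations then vanishes. For a six-core plant the statistical error on $\sin^22\theta_{13}$ is estimated to be 0.6% at 150 kton·GW·year.

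## I. Introduction

The angle $\theta_{13}$ is best measured by comparing reactor $\bar\nu_e$ rates at two distances. Minakata, Sugiyama, Yasuda, Inoue and Suekane [1] showed that two identical detectors at a large power plant can determine $\sin^22\theta_{13}$ to $\pm0.018$ at 90% CL, and that this can help to fix the octant of $\theta_{23}$. They replaced the seven cores of the plant by one, and their reach was set mainly by a 0.8% relative normalization error. Daya Bay has since obtained $\sin^22\theta_{13}=0.0851\pm0.0024$ [2].

The next goal is a precision better than 1%. Zhang and Cao [3] find that 1% requires about 150 kton·GW·year with a single detector and an external spectrum. With identical near and far detectors it requires about 50 kton·GW·year if the plant has only one core. A movable reactor near JUNO is projected to reach 2.5% [4]. Since a 1% measurement needs the far-to-near ratio to about $6\times10^{-4}$, two kinds of normalization error become serious.

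The first is the flux error of the individual cores. It cancels if the near and far detectors see the cores in the same proportions. This iso-flux condition can be met by one near detector for two cores [5, 6], but it is not met at RENO, where about 0.2% remains [6]. Daya Bay introduced a weighted sum of near sites [7], which gives a strong but inexact suppression [6, 8]. Sugiyama, Yasuda, Suekane and Horton-Smith [9] showed that $N$ near detectors suffice for $N$ cores. They remarked that so many are not necessary, and found an approximate cancellation with two. To our knowledge the number needed for exact cancellation has not been determined.

The second is the uncorrelated detector error $\sigma_u$. For one near and one far detector it limits the sensitivity to $\sin^22\theta_{13}\gtrsim2.8\,\sigma_u$ at infinite statistics [9]. Moving detectors between sites is an old remedy [7, 10]. A symmetric arrangement of two cores and two detectors also removes it, provided the signals of the two cores can be separated [11].

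In this paper we remove both errors together. We prove that a row of $N$ cores needs exactly $\lceil N/2\rceil$ near sites, that the weights can be taken positive, and that the sites can be confined to a given route. We also find the optimal design when fewer sites are available. Positivity of the weights then allows us to eliminate the detector normalizations exactly, even if the cores change power and fuel composition while the detectors are being exchanged. The numerical estimates in Sec. V are evaluated by hand from the formulas; no simulation is involved.

## II. A row of cores as a source for θ₁₃ measurement

Let the cores be at distinct points $x_1,\dots,x_N$ of an interval $I=[-b,b]$ on a straight axis. A detector site is described by its coordinate $t_j$ along the axis and its distance $h_j>0$ from the axis, which includes its depth. We use $j=0$ for the far site and $j=1,\dots,k$ for the near sites, and define

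$$z_j=t_j+ih_j,\qquad q_j(x)=(x-z_j)(x-\bar z_j),\qquad Q=\prod_{j=1}^kq_j .$$

The $z_j$ are taken to be distinct. The baseline from core $r$ to site $j$ is given by $L_{jr}^2=q_j(x_r)$.

We write $a=\sin^22\theta_{13}$ and $\kappa=|\Delta m^2_{ee}|/4E$. The survival probability is

$$P(L,E)=1-a\sin^2\kappa L-P_\odot ,$$

where the known solar term $P_\odot$ is of order $10^{-3}$. For a given energy bin, let $\phi_r(E,\tau)\ge0$ be the emission rate of core $r$ at time $\tau$, multiplied by the cross section and by a response function common to all detectors. These functions are otherwise arbitrary. A detector module $m$ standing at site $j$ during a set of times $T$ records on average $\varepsilon_m\nu_j(T)$ events, where

$$\nu_j(T)=\sum_r\int_Td\tau\int dE\,\phi_r(E,\tau)\frac{P(L_{jr},E)}{L_{jr}^2}. \tag{1}$$

The unknown constant $\varepsilon_m>0$ contains the proton number and the efficiency. It may differ from bin to bin.

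For real weights $w_j$ we define the mismatch and the total weight,

$$\mu(x)=q_0(x)\sum_{j=1}^k\frac{w_j}{q_j(x)}-1,\qquad W=\sum_{j=1}^kw_j. \tag{2}$$

Without oscillation, $\sum_jw_j\nu_j=\nu_0$ holds for all fluxes if and only if

$$\mu(x_r)=0\qquad(r=1,\dots,N). \tag{3}$$

We call a solution of (3) with all $w_j>0$ an *iso-flux array*.

For such an array the numbers $f_{jr}=w_jL_{0r}^2/L_{jr}^2$ are positive and satisfy $\sum_jf_{jr}=1$. Put

$$\bar P_r(E)=\sum_{j=1}^kf_{jr}P(L_{jr},E),\qquad R_r(E)=\frac{P(L_{0r},E)}{\bar P_r(E)}. \tag{4}$$

Inserting these into (1), we obtain

$$R(T)\equiv\frac{\nu_0(T)}{\sum_jw_j\nu_j(T)}
=\frac{\sum_r\int_T d\tau\int dE\;(\phi_r\bar P_r/L_{0r}^2)\,R_r(E)}{\sum_r\int_T d\tau\int dE\;(\phi_r\bar P_r/L_{0r}^2)}. \tag{5}$$

Thus the measured ratio is a weighted mean of the $R_r(E)$, which contain only geometry and oscillation parameters. A flux error changes the weights of this mean. It cannot produce a deficit by itself.

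## III. Near detector array: number and location of the sites

### A. Fewer than N/2 sites are never enough

**Result 1.** *Equation (3) has no solution if $2k<N$, for any positions and any real weights.*

Indeed, $Q\mu$ is a polynomial of degree at most $2k$. It is not identically zero, because its value at $z_0$ is $-Q(z_0)\neq0$. Hence it has at most $2k$ zeros.

A nonlinear analysis does not avoid this obstruction. The same counting applies to any nontrivial combination $\sum_{j=0}^kc_j/q_j$, so for $2k<N$ the matrix $(1/L_{jr}^2)$ has rank $k+1$. If all cores are running, a sufficiently weak oscillation signal can therefore be imitated at every site by a small change of the $\phi_r$. It can be excluded only with outside information on the cores.

### B. N/2 sites suffice on a prescribed route

By a *route* we mean a curve $z(t)=t+ih(t)$ with $A<t<B$. Here $(A,B)\supset I$ may be finite or infinite, and $h$ is positive and continuously differentiable. We require two conditions:

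(i) $h(t)/\mathrm{dist}(t,I)\to0$ at both ends of $(A,B)$;

(ii) the far site lies beyond the route, that is, $h(t_0)<h_0$ if $A<t_0<B$.

One example is a straight tunnel parallel to the row at any distance $h<h_0$. Another is half of an ellipse with foci $\pm b$ which has the far site outside it.

**Result 2.** *For any positions of the $N$ cores and any route, there is an iso-flux array of $k=\lceil N/2\rceil$ sites on the route.*

We prove a slightly stronger statement, which is needed again in Sec. III D.

**Lemma.** *Let $p(x)=\prod_{r=1}^{2k}(x-\xi_r)$ have all its zeros in $I$. Its coefficients may depend continuously on $t_1\le\dots\le t_k$. Then there are sites $z_j=z(t_j)$ with $t_1<\dots<t_k$, and weights $w_j>0$ with $W<1$, such that*

$$\mu(x)=-(1-W)\,\frac{p(x)}{Q(x)}. \tag{6}$$

Result 2 follows by taking the $\xi_r$ at the cores, with one fictitious core added if $N$ is odd. The proof of the Lemma has three steps.

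**Reduction to residues.** For distinct $t_j$, define the complex numbers

$$V_j=-\frac{p(z_j)}{q_0(z_j)\prod_{l\ne j,\;l\ge1}q_l(z_j)}\qquad(j=1,\dots,k). \tag{7}$$

The real rational function $-p/(q_0Q)$ has a simple pole at $z_j$ with residue $V_j/(2ih_j)$. Suppose that every $V_j$ is real and positive. Then the principal parts at $z_j$ and $\bar z_j$ add up to $V_j/q_j(x)$, and

$$-\frac{p}{q_0Q}-\sum_j\frac{V_j}{q_j}=\frac{\alpha x+\beta}{q_0}$$

for some real $\alpha$ and $\beta$. At large $x$ the left side behaves as $-(1+\sum_jV_j)/x^2$. Hence $\alpha=0$ and $\beta=-(1+\sum_jV_j)$. This is Eq. (6) with

$$w_j=\frac{V_j}{1+\sum_lV_l},\qquad 1-W=\frac1{1+\sum_lV_l}. \tag{8}$$

It therefore suffices to make the $k$ phases of the $V_j$ vanish.

**The phases.** Let $\sigma(t,s)=[h(t)-h(s)]/(t-s)$, with $\sigma(t,t)=h'(t)$. Then

$$q_l(z_j)=(t_j-t_l)\,g(t_j,t_l),\qquad g(t,s)=[1+i\sigma(t,s)]\,[z(t)-\overline{z(s)}].$$

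Direct multiplication gives $\mathrm{Im}\,g(t,s)=2h(t)>0$. The principal argument $\omega(t,s)=\mathrm{Arg}\,g(t,s)$ is thus continuous, also at $t=s$, and lies in $(0,\pi)$.

Next, $q_0(z)$ is real and nonpositive in the upper half plane only on the vertical ray above $z_0$. By (ii) the route avoids this ray, so $\mathrm{Arg}\,q_0(z(t))$ is continuous as well.

Exactly $k-j$ of the factors $t_j-t_l$ are negative. We conclude that $V_j=|V_j|e^{iF_j}$, where

$$F_j=\sum_{r=1}^{2k}\mathrm{Arg}(z_j-\xi_r)-\sum_{l\ne j}\omega(t_j,t_l)-\mathrm{Arg}\,q_0(z_j)-(k-j+1)\pi. \tag{9}$$

These functions remain continuous when some of the $t_j$ coincide.

**Existence of a zero.** By (i), $\mathrm{Arg}\,q_0(z(t))\to0$ at both ends of the route. Also, $\mathrm{Arg}(z(t)-\xi)$ tends to $\pi$ at the left end and to $0$ at the right end, uniformly for $\xi\in I$. We can therefore choose $A'<B'$ in $(A,B)$ such that, for all $\xi_r\in I$,

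$$\sum_r[\pi-\mathrm{Arg}(z-\xi_r)]+|\mathrm{Arg}\,q_0(z)|<\pi\quad\text{at }z=z(A'),$$

$$\sum_r\mathrm{Arg}(z-\xi_r)+|\mathrm{Arg}\,q_0(z)|<\pi\quad\text{at }z=z(B').$$

Consider $F=(F_1,\dots,F_k)$ on the simplex $K=\{A'\le t_1\le\dots\le t_k\le B'\}$. Its boundary consists of three kinds of faces.

- On $t_1=A'$, the first inequality and $\omega<\pi$ give $F_1>2k\pi-\pi-(k-1)\pi-k\pi=0$.
- On $t_k=B'$, the second inequality and $\omega>0$ give $F_k<\pi-\pi=0$.
- On $t_j=t_{j+1}$, the first three terms of (9) are the same for $j$ and $j+1$. Hence $F_{j+1}-F_j=\pi>0$.

For any interior point $t^*$ of $K$, the vector field $t^*-t$ has the same three strict signs. No convex combination of the two fields vanishes on the boundary. By homotopy invariance of the Brouwer degree [12], $F$ has degree $(-1)^k$ and so has a zero inside $K$. There the $t_j$ are distinct and every $V_j$ is positive. This proves the Lemma.

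For a straight tunnel and a very distant far site, $F_j=0$ implies

$$\prod_{r=1}^{2k}\frac{t_j-x_r+ih}{t_j-x_r-ih}=\prod_{l\ne j}\frac{t_j-t_l+2ih}{t_j-t_l-2ih}.$$

These are the Bethe equations of the inhomogeneous Heisenberg chain, with cores as spins and near sites as magnons. Variational and fixed-point proofs of existence are well known for equations of that type [13]. The argument above does not rely on them.

### C. Small departures from the ideal geometry

Real cores have a finite size and are not exactly aligned. Let us show that the exact cancellation survives such changes.

**Result 3.** *Replace the functions $1/|z(t)-x_r|^2$ by any continuous functions of $t$, and the numbers $1/L_{0r}^2$ by other numbers. If the changes are sufficiently small, uniformly on $[A',B']$, an iso-flux array of $\lceil N/2\rceil$ sites still exists on the route.*

We may take $N=2k$ and $\xi_r=x_r$. In terms of $v_j=w_j/(1-W)$, Eq. (3) reads $e(x_r)=0$, where

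$$e(x)=\sum_j\frac{v_j}{q_j(x)}-\frac{1+\sum_jv_j}{q_0(x)}.$$

The real polynomial $S=q_0Qe+p$ has degree less than $2k$. Its values are

$$S(x_r)=q_0(x_r)Q(x_r)\,e(x_r),\qquad S(z_j)=(v_j-V_j)\,q_0(z_j)\prod_{l\ne j,\;l\ge1}q_l(z_j).$$

Such a polynomial is fixed either by its $2k$ real values at the cores or by its $k$ complex values at the sites. The vector $(v_j-V_j)$ is therefore obtained from $(e(x_r))$ by an invertible real-linear map, which is continuous in the $t_j$.

Let $U$ be an open neighborhood of the zero set of $F$, with closure inside $K$, on whose closure $|F_j|<\pi/2$. Choose constants with $0<c_1<\mathrm{Re}\,V_j<c_2$ there. The imaginary and real parts of $v_j-V_j$ are

$$-|V_j|\sin F_j\qquad\text{and}\qquad v_j-\mathrm{Re}\,V_j .$$

On $U\times(c_1,c_2)^k$ this map is linearly homotopic, without boundary zeros, to $\bigl(-F_j,\;v_j-\tfrac12(c_1+c_2)\bigr)$. Its degree is therefore $\pm1$. A small change of the kernels changes the map by a uniformly small amount, so a zero with $v_j>0$ persists.

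### D. Best suppression with a given number of sites

If the cores are many, one may prefer a small $k$ and ask that $|\mu|$ be small on the whole interval $I$. The mismatch has to be compared with the signal. For small oscillation phases, core $r$ gives a deficit $a\kappa^2\phi_r$ at the far site and $Wa\kappa^2\phi_r$ in the weighted near sum. The signal is thus proportional to $1-W$.

**Result 4.** *Let the near sites lie in or on the ellipse with foci $\pm b$ and semi-major axis $b\cosh\eta$, and let the far site lie outside it. Then, for all real weights,*

$$\max_{x\in I}|\mu(x)|\ \ge\ \frac{|1-W|}{\cosh 2k\eta}. \tag{10}$$

*Equality is attained by $k$ sites on the ellipse, with positive weights and $W<1$.*

We use the classical Chebyshev–Markov rational function [14]. Write $x=\frac b2(u+u^{-1})$ and $z_j=\frac b2(\zeta_j+\zeta_j^{-1})$, with $|\zeta_j|=e^{-\eta_j}$ and $0<\eta_j\le\eta$. Define

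$$\mathcal B(u)=\prod_{j=1}^k\frac{(u-\zeta_j)(u-\bar\zeta_j)}{(1-\zeta_ju)(1-\bar\zeta_ju)},\qquad \mathcal T(x)=\frac12\left[\mathcal B(u)+\frac1{\mathcal B(u)}\right].$$

Since $\mathcal B(1/u)=1/\mathcal B(u)$, the function $\mathcal T$ is a real rational function of $x$ with denominator $Q$. Setting $u=0$ gives

$$\mathcal T(\infty)=\cosh\Bigl(2\sum_j\eta_j\Bigr).$$

As $u$ runs over the upper unit semicircle, $|\mathcal B|=1$ and the phase of $\mathcal B$ increases from $0$ to $2k\pi$. Hence $|\mathcal T|\le1$ on $I$, and $\mathcal T$ takes the values $\pm1$ alternately at $2k+1$ points. In particular $\mathcal T=\mathcal T(\infty)\,p/Q$, where $p$ is monic and has $2k$ zeros in $I$.

Suppose that $\max_I|\mu|<|1-W|/\mathcal T(\infty)$. Then $\mu+(1-W)\mathcal T/\mathcal T(\infty)$ alternates in sign at those $2k+1$ points, so it has at least $2k$ zeros. But it vanishes at infinity, because $\mu(\infty)=W-1$, so its numerator has degree less than $2k$. This contradiction, together with $\mathcal T(\infty)\le\cosh2k\eta$, proves (10).

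For the equality, we apply the Lemma on the ellipse to this $p$, which depends continuously on the sites. Equation (6) becomes $\mu=-(1-W)\mathcal T/\cosh2k\eta$, as required.

The optimal mismatch thus falls exponentially with $k$, independently of the number of cores.

## IV. Removing the detector normalizations by rotation of modules

Take an iso-flux array and $M>k$ movable modules. In each running period every near site holds one module, and the others stand at the far site. We require only that each module spend some time at the far site.

Let $T_m$ be the set of periods which module $m$ spends there, and $n_m$ its count during $T_m$. Let $n_{mm'}$ be the count of module $m'$ at near sites during $T_m$, with each event weighted by the $w_j$ of its site. We form

$$C_{mm'}=\frac{n_{mm'}}{n_m},\qquad \hat R=\frac1{\rho(C)}, \tag{11}$$

where $\rho$ denotes the spectral radius.

**Result 5.** *For the expected counts, $\hat R$ is independent of all the $\varepsilon_m$. For arbitrary fluxes $\phi_r(E,\tau)$ it satisfies*

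$$\min_{r,E}R_r(E)\ \le\ \hat R\ \le\ \max_{r,E}R_r(E), \tag{12}$$

*where $E$ runs over the energies which contribute to the bin.*

To see this, let $C^0$ be the matrix for $\varepsilon_m=1$. Then $C_{mm'}=\varepsilon_m^{-1}C^0_{mm'}\varepsilon_{m'}$, so $C$ and $C^0$ have the same eigenvalues. The entries of $C^0$ are nonnegative because $w_j>0$, and its $m$th row sums to $1/R(T_m)$. The spectral radius of a nonnegative matrix lies between its smallest and largest row sums [15]. Equation (12) now follows from (5). For $k=1$ and $M=2$, $\hat R$ is simply the geometric mean of the ratios measured before and after a swap.

In the two-flavor description used in [9], $R_r=1$ at $a=0$, so $\hat R=1$ whatever the fluxes and efficiencies are. For any $a>0$ we have $\hat R<1$ in a bin where the far depletion exceeds the near one for every core. **The systematic limit on $\sin^22\theta_{13}$ due to flux and detector normalizations is therefore zero.** By Results 1 and 2, $\lceil N/2\rceil$ is the smallest number of near sites for which this is possible with all cores running and unconstrained.

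Rough knowledge of the cores narrows the interval (12) much further. Let $\Delta$ be its width. Suppose that, up to a common factor, the true fluxes equal nominal ones times $1+\delta_r(E,\tau)$, with $|\delta_r|\le\delta<1$. Equation (5) gives

$$R-R^{\rm nom}=\frac{\langle(R_r-R^{\rm nom})\,\delta_r\rangle}{\langle1+\delta_r\rangle},$$

where the brackets denote the nominal weighted mean. A mean absolute deviation never exceeds half the range, so

$$|R(T_m)-R^{\rm nom}(T_m)|\le\frac{\delta}{1-\delta}\,\frac\Delta2 . \tag{13}$$

One determines $a$ by multiplying row $m$ of $C$ by $R^{\rm nom}(T_m)$ and requiring unit spectral radius. By the row-sum bound, this condition holds at the true $a$ to within the right side of (13) divided by $\min R_r$.

Finally we compute the statistical error. Consider a steady plant and equal modules, shifted cyclically through the $M$ positions in $M$ equal periods. The expected matrix is then circulant and irreducible, with uniform left and right Perron vectors. Let $N_j$ be the total count at site $j$. First-order perturbation theory gives

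$$\frac{\delta\hat R}{\hat R}=\frac{\delta N_0}{N_0}-\frac{\sum_jw_j\,\delta N_j}{\sum_jw_jN_j}.$$

We use Poisson statistics, the relation $(M-k)\sum_jw_jN_j=N_0/\hat R$, and $\hat R\le1$. To leading order in the inverse counts,

$$\left(\frac{\sigma_{\hat R}}{\hat R}\right)^2=\frac1{N_0}+\frac{\sum_jw_j^2N_j}{(\sum_jw_jN_j)^2}\le\frac{1+(M-k)\max_jw_j}{N_0}. \tag{14}$$

This is the variance one would have with perfectly calibrated detectors. Eliminating the $\varepsilon_m$ costs no statistics.

## V. Illustration and estimation of sensitivity

### A. A plant with six cores

We take six equal cores spaced by 256 m, which resembles the Hanbit plant used by RENO [16]. Following the baselines of [1], we put the tunnel at $h=0.3$ km and the far site at $t_0=0$, $h_0=1.7$ km. Equation (3) is solved by three near sites:

$$t_j=(-0.5411,\ 0,\ 0.5411)\ \text{km},\qquad w_j=(0.024235,\ 0.021918,\ 0.024235).$$

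Thus $W=0.0704$. In Table I each row of $f_{jr}$ sums to one within rounding, which verifies (3).

**Table I.** The three cores with $x_r>0$; the others follow by reflection. The ratios $R_r$ are for $a=0.085$ and $|\Delta m^2_{ee}|=2.5\times10^{-3}$ eV², without the solar term.

| $x_r$ (km) | $L_{0r}$ (km) | $f_{1r}$ | $f_{2r}$ | $f_{3r}$ | $R_r$ (4 MeV) | $R_r$ (2.5 MeV) |
|---|---|---|---|---|---|---|
| 0.128 | 1.705 | 0.131 | 0.599 | 0.270 | 0.9286 | 0.9641 |
| 0.384 | 1.743 | 0.078 | 0.280 | 0.642 | 0.9277 | 0.9677 |
| 0.640 | 1.816 | 0.054 | 0.145 | 0.801 | 0.9264 | 0.9747 |

At 4 MeV, Eq. (12) fixes the deficit to $\pm1.5\%$ of its value with no information at all on cores or detectors. If the relative core fluxes are known to 2%, the worst-case bias (13) is $2\times10^{-5}$ in a narrow bin at 4 MeV, and $1\times10^{-4}$ at 2.5 MeV. For comparison, RENO's single near site has a suppression factor 0.23 [6], which turns a 0.9% error per core into $2\times10^{-3}$.

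### B. Sensitivity to sin²2θ₁₃

We use only the total rate for this estimate. Let $D(L)=\langle\sin^2\kappa L\rangle$ be the average over the reactor spectrum. Reference [9] gives $D\simeq0.82$ at 1.7–1.8 km and $D(0.3\,\text{km})\simeq0.07$.

Since $\kappa h<\pi/2$ at all detectable energies, $D(L)\le D(h)L^2/h^2$ for $L\ge h$. Also $\sum_jf_{jr}L_{jr}^2=WL_{0r}^2$, and the flux-weighted mean of $L_{0r}^2$ is 3.07 km². The mean value of $D$ in the near array is therefore at most

$$0.07\times0.0704\times3.07/0.09\simeq0.17 .$$

We take the difference between far and near to be 0.65. At $a=0.085$ this gives

$$\frac{\sigma_a}{a}\simeq\frac{(1-0.82a)(1-0.17a)}{0.65\,a}\,\frac{\sigma_{\hat R}}{\hat R}\simeq16.6\,\frac{\sigma_{\hat R}}{\hat R}. \tag{15}$$

First consider the total power and the 40 ton·year far exposure of [1]. Its 80,000 events become 75,000 in our geometry. With $M=4$, Eq. (14) gives $\pm0.009$ on $a$ at 90% CL, in place of $\pm0.018$. This uses four detectors instead of two, but it needs no assumption on their relative normalization.

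Next consider a large experiment with $M=12$, so that nine modules are at the far site. We assume $3.05\times10^{19}$ fissions per second per GW, $5.9\times10^{-43}$ cm² per fission, $7.2\times10^{28}$ protons per ton and 80% efficiency. These give 260 events per ton·GW·year at 1 km. Our far site then records $7.9\times10^4$ events per kton·GW·year, including oscillation. Let $\Lambda$ be the exposure in kton·GW·year of *all* modules, near and far. Equations (14) and (15) give

$$\frac{\sigma_a}{a}\simeq\frac{7.5\%}{\sqrt\Lambda}. \tag{16}$$

The statistical error is 1% at $\Lambda\simeq57$, of which 43 is at the far site. It is 0.6% at $\Lambda=150$, where the single detector of [3] reaches 1%.

This comparison needs care. The figures of [3] include estimates of background and energy-scale errors, while (16) does not. Our method does not cancel backgrounds, survey errors, or changes of efficiency with site or time, and the oscillation phases must be calibrated separately. Each $10^{-4}$ of such error in $\hat R$ adds 0.17% in quadrature. At $\Lambda=150$ the total stays below 1% if their combined size is below about $4.7\times10^{-4}$. This calls for smaller cosmogenic background errors than those of Daya Bay [8], and for modules which are stable when moved.

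### C. Consequence for the θ₂₃ degeneracy

In the criterion of [1], the octant can be resolved when the reactor error is smaller than the splitting of the two solutions. Near maximal mixing this splitting is $a|1-\tan^2\theta_{23}|\simeq4a\,|s_{23}^2-\frac12|$. At 90% CL, the smallest resolvable $|s_{23}^2-\frac12|$ is about 0.05 with the error of [1], and 0.012 with that of [2]. With (16) at $\Lambda=150$ it is 0.0025. This criterion leaves out the errors of the accelerator experiment, which would then dominate.

## VI. Discussion and Conclusion

We have determined how many near sites a row of $N$ cores requires for exact flux cancellation. The answer is $\lceil N/2\rceil$, half the number previously known to be sufficient. The sites can be placed on any route satisfying two mild conditions, their weights are positive, and the solution persists under small misalignments. With fewer sites, the optimal ratio of mismatch to signal over the row is $1/\cosh2k\eta$.

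Combined with rotation of modules, such an array removes the flux, proton-number and efficiency errors which set the reach in [1] and the systematic limit in [9]. This holds for arbitrary histories of the individual cores. What remains of the flux error is the spread among the $R_r$, which is proportional to the oscillation effect itself and is bounded by (12) and (13).

Section IV does not use the alignment of the cores. It applies to any plant for which (3) has a positive solution, for instance with one near site sufficiently close to each core. The smallest number of sites for a general two-dimensional layout remains open. The cancellation statements are exact within the model (1), whereas the precision (16) is a statistical estimate which a site-specific study of backgrounds and detector stability would have to complete.
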